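\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bX}{{\bf X}}
\newcommand{\cL}{{\cal L}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sustained plankton blooms under slow stirring:\\ the second transition in open flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations show that excitable plankton in an open chaotic flow blooms permanently once stirring is slower than growth. They disagree on whether the bloom disappears again at still slower stirring. We study this second transition rigorously for the Truscott--Brindley model with sufficiently slow zooplankton, in jets with an arbitrary smooth localized perturbation. We prove that an unbroken ring of excitation surrounds the seeded water at all times. In the unbounded plane the second transition exists, and at large P\'eclet number it occurs when the front speed equals the ambient current, whatever the flow does in the scattering region. If the inlet is held at equilibrium there is no second transition. No hyperbolicity or time periodicity is assumed.
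\end{abstract}

\section{Introduction}

Horizontal stirring shapes the distribution and the productivity of oceanic plankton \cite{Martin}. Dynamical systems theory has clarified this influence, particularly for {\sl open flows} \cite{Tel}. In these flows most fluid particles cross the region of interest and leave. A few, such as those on a chaotic saddle and its stable manifold, stay forever.

Truscott and Brindley \cite{TB} described plankton as an {\sl excitable} medium: a large enough perturbation produces one bloom, which grazing then ends. Neufeld et al.\ \cite{Neufeld} found numerically, for FitzHugh--Nagumo kinetics in a vortex-sink flow, that an open flow can make such an excitation permanent. This happened in a window of Damk\"ohler numbers, closed at slow stirring by a {\sl second transition}. Hern\'andez-Garc\'ia and L\'opez \cite{HL} found the permanent bloom for plankton in a perturbed jet. They did not find the second transition, and they noticed excited filaments around the whole scattering area that seemed unrelated to the saddle. They suspected filament collisions as the cause of the second transition, and left the matter open. Jaccod et al.\ \cite{Jaccod} later simulated island wakes. They found permanent blooms in both turbulent and laminar wakes, with signs of a second transition. The available explanations rest on one-dimensional reductions \cite{Neufeld,filament}.

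A related line of work treats the excitation as a curve moving at a fixed speed relative to the fluid. Such fronts can be pinned by vortices in an imposed wind \cite{Mahoney}, and experiments show that pinning starts when the wind equals the front speed \cite{Schwartz}. That description assumes that the front survives. Rigorous sharp-interface limits for activator-inhibitor systems \cite{Chen,SS} concern bounded time intervals, and so cannot decide permanence.

In this paper we work with the full two-dimensional equations, at fixed parameter values and for infinite time. We show that the leading front never breaks, however it is folded. From this we prove that the bloom is permanent, locate the second transition, and show that equilibrium boundary conditions remove it. The main restriction is that the ratio $\epsilon$ of zooplankton to phytoplankton rates must be smaller than a constant that we do not compute.

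\section{The plankton model and the flows}

The phytoplankton and zooplankton concentrations obey
\begin{equation}\label{ard}
\begin{aligned}
\partial_tP+\bv\cdot\nabla P-D\nabla^2P&=rF(P,Z), & F&=\beta P(1-P)-f(P)Z,\\
\partial_tZ+\bv\cdot\nabla Z-D\nabla^2Z&=r\eps\, G(P,Z), & G&=(f(P)-\omega)Z,
\end{aligned}
\end{equation}
with $f(P)=P^2/(P_0^2+P^2)$. As in \cite{HL}, $\beta=0.43$, $P_0=0.053$ and $\omega=0.34$.

We can write $F=f(P)(h(P)-Z)$, with $h(P)=\beta(1-P)(P+P_0^2/P)$. The equilibrium is $P=a=P_0\sqrt{\omega/(1-\omega)}\approx0.03804$, $Z=Z_e=h(a)\approx0.10763\beta$. Note that $G>0$ when $P>a$. The function $h$ has a local maximum $Z_M$ at $P_M\in(0.494,0.495)$. For $Z_e\le z<Z_M$ the equation $h(P)=z$ has roots $p_-(z)<\theta(z)<P_M<p_+(z)$, whose product is $P_0^2$, and
\begin{equation}\label{factor}
F(P,z)=\frac{\beta P}{P_0^2+P^2}\,(P-p_-)(P-\theta)(p_+-P).
\end{equation}
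At $z=Z_M$ the two larger roots merge at $P_M$.

Let $g=F(\cdot,Z_e)$. Its positive zeros are $a$, $\theta\approx0.08412$ and $b\approx0.87784$. From (\ref{factor}) and from $f\le1$,
\begin{equation}\label{gbounds}
\begin{gathered}
\int_a^\theta|g|\le\frac{\beta(b-a)(\theta-a)^3}{12P_0}<\frac\beta2(0.0161)^2,\\
g(P)\ge\beta(P-0.123)(0.877-P).
\end{gathered}
\end{equation}
In particular $\int_P^{1/2}g>0$ for $a\le P<1/2$. Since $g$ is bistable with $\int_a^bg>0$, there is a unique $c_0$, which is positive, such that $\Phi''-c_0\Phi'+g(\Phi)=0$ has a solution increasing from $a$ to $b$ \cite{FM}. The front speed and the front length scale are
\[
v_f=c_0\sqrt{Dr},\qquad \ell=\sqrt{D/r}.
\]

The velocity field is smooth, bounded and incompressible on the plane, with $\Lambda=\sup|\nabla\bv|<\infty$. It is a perturbed jet on an ambient current $U\ge0$:
\begin{equation}\label{flow}
\bv=(V(y),0)+\bw(\bx,t),\qquad V(y)\ge U=\lim_{|y|\to\infty}V(y).
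\end{equation}
Here $\bx=(x,y)$, and $\bw\to0$ as $|\bx|\to\infty$, uniformly in $t$. The size and time dependence of $\bw$ are otherwise arbitrary. The flow of \cite{HL}, a ${\rm sech}^2$ jet with a wave of Gaussian envelope, is of this form with $U=0$.

We consider three domains $\Omega$, with $(P,Z)=(a,Z_e)$ on $\partial\Omega$, and attach a velocity $m$ to each:
\begin{itemize}
\item the plane, with $m=0$;
\item the half-plane $x>0$, which keeps the inlet of \cite{HL}, with $m=\sup_{\partial\Omega,\,t}|\bw|$;
\item the square $(0,2L)\times(-L,L)$ of \cite{HL}, with $m=\sup_{\Omega,\,t}|\bv|$.
\end{itemize}
For the half-plane and the parameters of \cite{HL}, $m<3\times10^{-4}$ and $m^2/D<0.01$.

The {\sl seed} is a closed disc $S$ at distance more than $\ell$ from $\partial\Omega$. Initially $Z=Z_e$, and $P$ is continuous with $a\le P\le a+1/2$. We take $P=a+1/2$ on $S$, and $P=a$ at distance $\ell$ or more from $S$. The seed is {\sl trapped} if some fluid trajectory starting in $S$ stays in a bounded part of $\Omega$. This is the situation of a seed placed on the stable manifold of a chaotic saddle.

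A {\sl blooming disc} is a disc of radius $\ell$ on which $P\ge1/2$, about thirteen times the equilibrium value. The bloom is {\sl permanent} if some fixed bounded set contains a blooming disc at every $t\ge0$.

\section{Analytical results}

Fix a tolerance $\alpha\in(0,1)$. There is a constant $K$, depending only on $\alpha$, such that the following two theorems hold whenever
\begin{equation}\label{regime}
\eps\le1/K,\qquad r\ge K\Lambda|\log\eps|,\qquad \sqrt{Dr}\ge Km,\qquad {\rm radius}(S)\ge K\ell .
\end{equation}

\begin{theorem}[The ring never breaks]\label{ring}
Let $\gamma(t)$ be a path in $\overline\Omega$ with $\gamma(0)\in S$ and $|\dot\gamma-\bv(\gamma,t)|\le(1-\alpha)v_f$. At every time $t\ge0$, every curve joining $\gamma(t)$ to $\partial\Omega$ or to infinity passes within distance $K\ell$ of a blooming disc.
\end{theorem}

\begin{theorem}[The second transition]\label{main}\
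\begin{enumerate}
\item[(a)] In the plane, if the seed is trapped and $v_f\le(1-\alpha)U$, the bloom is permanent.
\item[(b)] In the plane, if $v_f\ge(1+\alpha)U$ and $r\ge K\Lambda/\eps$, the bloom is transient: on any bounded set, $P\le a+\alpha$ for all large $t$.
\item[(c)] In the half-plane the bloom is permanent if the seed is trapped or if $U=0$. In the square it is always permanent. No upper bound on $r$ is needed.
\end{enumerate}
\end{theorem}

Put ${\rm Da}=r/\Lambda$ and ${\rm Pe}=U^2/(D\Lambda)$, and suppose ${\rm Pe}\ge Kc_0^2/\eps$. For a trapped seed in the plane, the bloom is then
\begin{equation}\label{window}
\begin{aligned}
&\text{permanent for }\ K|\log\eps|\le{\rm Da}\le(1-\alpha)^2\,{\rm Pe}/c_0^2,\\
&\text{transient for }\ {\rm Da}\ge(1+\alpha)^2\,{\rm Pe}/c_0^2 .
\end{aligned}
\end{equation}

System (\ref{ard}) has no comparison principle. The danger is that a weak disturbance runs ahead of the front and feeds the zooplankton, which then stops the front. We exclude this by showing that disturbances which do not ignite are strictly slower than the front. Zlato\v s \cite{Zlatos} used an idea of this kind to bound the width of fronts in scalar equations.

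\paragraph{Preliminaries.}
If no $K$ worked, there would be a sequence of counterexamples with $K=1,2,\dots$, and we may assume that they all violate the same assertion in the same type of domain. We show that the assertions hold far enough along any such sequence. Constants are fixed along the sequence, and $o(1)$ tends to zero along it, uniformly in space and time.

We measure time in units of $1/r$ and length in units of $\ell$, and rescale $U$, $V$, $\bw$ and $m$ accordingly. Then
\[
\cL P=F,\qquad \cL Z=\eps G,\qquad \cL=\partial_t+\bu\cdot\nabla-\nabla^2,\qquad |\nabla\bu|\le\delta=\Lambda/r,
\]
and $\eps$, $\delta|\log\eps|$ and $m$ are all $o(1)$.

We write $\bX(s)$ for the fluid trajectory through the point $(\bx,t)$ under discussion. In the co-moving coordinate $\by$, centred at $\bX(s)$, the drift is at most $\delta|\by|$. ``Near $(\bx,t)$'' means on the cylinder $|\by|\le\rho$, $|s-t|\le\rho$, for every fixed $\rho$. Cylinders and cones are always intersected with $\overline\Omega\times[0,\infty)$. The signed depth $d$ of a fluid particle inside a wall satisfies
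\begin{equation}\label{depth}
\dot d\ge-m-\delta|d|
\end{equation}
in the half-plane, and $|\bu|=o(1)$ within bounded distance of the square. So in bounded time a particle near a wall can move outward only by $o(1)$.

We often use the following {\sl localization}. Let $W$ be bounded, let $\cL W\ge j(W)-o(1)$ with $j$ Lipschitz, and let $\dot W_0=j(W_0)$. Suppose $W\ge W_0-o(1)$ on $\partial\Omega$ and on the base of a co-moving cylinder of radius $\rho$ and fixed duration. Then $W\ge W_0-O(\rho^{-2})-o(1)$ at bounded distance from the axis. To see this, compare $(W_0-W)_+$ with a multiple of $e^{Cs}[(1+|\by|^2)/\rho^2+o(1)]$. The analogous upper bound also holds.

\begin{lemma}\label{inv}
Everywhere $0.002\le P\le b_\eps$ and $Z_e-O(\eps)\le Z\le 1/2-\eps P$, where $b_\eps=b+O(\eps)$ and $F(b_\eps,Z)\le0$.
\end{lemma}

\begin{proof}
Let $\lambda=-h'(a)>0$ and $C=\omega/(\lambda f(0.002))$. Let $b_\eps$ be the largest root of $h=Z_e-2C\eps$. Consider the polygon
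\begin{gather*}
0.002\le P\le b_\eps,\qquad Z+\eps P\le1/2,\\
Z\ge Z_e-2C\eps,\qquad Z-Z_e+\lambda(P-a)\ge-C\eps .
\end{gather*}
It contains the data. Both species have the same operator $\cL$, so a convex set is invariant if $(F,\eps G)$ nowhere points out of it \cite{Weinberger}.

We check the five sides in order. On the first, $h(0.002)>1/2$ gives $F>0$. On the second, $F\le0$. On the third, $F+G=\beta P(1-P)-\omega Z<0$. On the fourth, $P>a$ and so $G>0$. On the fifth, $P\le a+C\eps/\lambda$. Since $h$ is convex on $(0,0.14)$, we get $h(P)-Z\ge C\eps$ there, and hence $\lambda F+\eps G\ge\eps\omega-\eps\omega/2>0$.
\end{proof}

A {\sl $c$-path} is a Lipschitz curve in $\overline\Omega$, run forward in time, with $|\dot\gamma-\bu|\le c$. Let $\Omega_R$ be the set of points of $\overline\Omega$ at distance at least $R$ from $\partial\Omega$.

\begin{lemma}\label{paths}
Fix $R\ge0$ and $0<c<c'$. Let $\bx,\bx'\in\Omega_R$ and $0<t-t'=O(|\log\eps|)$. If the trajectory through $(\bx,t)$ satisfies $|\bx'-\bX(t')|\le c(t-t')$, then a $c'$-path in $\Omega_R$ joins $(\bx',t')$ to $(\bx,t)$.
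\end{lemma}

\begin{proof}
The curve $\gamma(s)=\bX(s)+\frac{t-s}{t-t'}(\bx'-\bX(t'))$ has relative speed at most $c+o(1)$. If it stays in $\Omega_R$ we are done.

Otherwise take a wall point at distance $R$ from where it exits. The velocity at that wall point is always within $m$ of a constant vector $\bu_0$, which is either zero or an inward normal vector. Since $\gamma$ exits, $|\bu_0|\le c+o(1)$. Within distance $O(|\log\eps|)$ of the wall point, $\bu=\bu_0+o(1)$ at all times, and $\gamma$ stays within such a distance. The mean velocity of $\gamma$ is therefore within $c+o(1)$ of $\bu_0$. So the straight segment from $\bx'$ to $\bx$, run uniformly, is a $c'$-path. It lies in $\Omega_R$ by convexity.
\end{proof}

Over these times, distances between fluid particles change by a factor $1+o(1)$. The hypothesis can thus be checked equally well at time $t$, using the trajectory through $(\bx',t')$.

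We need three families of monotone $C^{1,1}$ profiles. Each profile is defined for $\xi\le\xi_1$, is constant for $\xi\le0$, and has its own $\xi_1$ and $\kappa>0$.
\begin{itemize}
\item[(P1)] Let $0<c<c_0$ and let $b'<b$ be close enough to $b$. Alternatively, let $b'=1/2$ and let $c>0$ be small. There is $\phi$ with $\phi(0)=b'$, $\phi(\xi_1)<a$ and $\phi''+c\phi'+g(\phi)\ge\kappa$.
\item[(P2)] Given a small $\eta_1>0$, there is $\tilde c<c_0$ such that for every small $\eta>0$ there is $\psi$ with $\psi(0)=a+\eta$, $\psi(\xi_1)=b-\eta_1$ and $\psi''-\tilde c\psi'+g(\psi)\le-\kappa$.
\item[(P3)] If $\tilde c$ in (P2) is replaced by any $c>c_0$, one can take $\psi(\xi_1)=1$.
\end{itemize}
These follow from the standard phase plane analysis \cite{AW}. For $c<c_0$ the orbit leaving the saddle $b$ overshoots $a$. For $c>c_0$ the orbit leaving $a$ overshoots $b$ and keeps increasing. For $\tilde c$ slightly below $c_0$ it still crosses $b-\eta_1$, by continuity. An orbit started at rest close to a saddle follows its unstable manifold, and transversal crossings survive the addition of a small $\kappa$. The case $b'=1/2$ follows from conservation of energy at $c=0$ and from $\int_P^{1/2}g>0$.

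Call a set of space-time points {\sl clean} if $Z=Z_e+o(1)$ near its points. Near a clean set $P\ge a-o(1)$, by localization with $W_0$ starting from $0.002$.

Given $c<c_0$, take $\phi$ from (P1) for a slightly larger speed $c'$, and take $\rho\ge1$ with $c+1/\rho<c'$. Along a $c$-path $\gamma$, the {\sl bump} $\phi(|\bx-\gamma(t)|-\rho)$, of radius $R=\rho+\xi_1$, satisfies
\begin{equation}\label{bump}
\cL\phi\le(c+\delta R+1/\rho)|\phi'|-\phi''\le g(\phi)-\kappa .
\end{equation}
Its value at the rim is below $a$. Hence, near a clean set, a bump that lies below $P$ stays below $P$ when it is moved along a $c$-path in $\Omega_R$.

Fix a bump $\phi_0$ of height $1/2$, with speed $c_*>0$ and radius $R_0$. Call $(\bx,t)$ a {\sl nucleus} if $\bx\in\Omega_{R_0}$ and $P(\cdot,t)$ lies above $\phi_0$ centred at $\bx$. A nucleus is the centre of a blooming disc. At $t=0$, every point of $S$ is within $R_0$ of a nucleus.

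\begin{lemma}\label{hot}
There is $\eta_1\in(0,0.3)$ such that every point with $P\ge b-\eta_1$ is a nucleus.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are points $(\bx,t)$ which are not nuclei and where $P\to b$. Let $Q=\min(b_\eps-P,\,0.3)$, extended by $0.3$ outside $\Omega$ and for negative times. By Lemma \ref{inv}, $Q\ge0$ and $\cL Q+CQ\ge0$ in the whole plane, for a constant $C$.

In the co-moving frame, the fundamental solution of $\cL$ over unit time is bounded below on bounded sets. So $Q(\cdot,t-1)\to0$ in $L^1_{\rm loc}$ in that frame. This forces $t>1$, and forces $\bX(t-1)$ to lie in $\Omega$ at a diverging distance from the walls. By (\ref{depth}) it stays far from them until time $t$. Interior parabolic estimates now give a limit of $b_\eps-P$. This limit is a nonnegative supersolution of $\partial_t-\nabla^2+C$ that vanishes at $(\bx,t)$. By the strong maximum principle it vanishes identically up to time $t$. So $(\bx,t)$ is eventually a nucleus, a contradiction.
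\end{proof}

We call the points with $P\ge b-\eta_1$ {\sl hot}.

\begin{lemma}\label{spread}
Given $c<c_0$, there are $T_0$ and $R_1$ such that the following holds for any nucleus $(\bx,t)$ near a clean set, and for $\tau\ge0$ in any fixed bounded interval.
\begin{enumerate}
\item[(i)] At time $t+\tau$, the points of $\Omega_{R_0}$ within $c_*\tau/2$ of $\bX(t+\tau)$ are nuclei. There is at least one such point.
\item[(ii)] If $\tau\ge T_0$, the points of $\Omega_{R_1}$ within $c\tau$ of $\bX(t+\tau)$ are hot at time $t+\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{paths}, (\ref{bump}) and (\ref{depth}).

For (ii), take $c<c'<c''<c_0$ and a bump $\phi_1$ with speed $c''$ and height above $b-\eta_1$. Let $R_1$ be its radius. By (i), after a fixed time we have $P\ge1/2>\theta$ on a disc in $\Omega$ of any prescribed radius. By localization, after a further fixed time $P$ lies above a copy of $\phi_1$ inside $\Omega$. Its centre is at a fixed bounded distance from $\bX$. By Lemma \ref{paths} we can move this copy to any point of $\Omega_{R_1}$ in the co-moving cone of speed $c'$ issuing from its centre. For $T_0$ large, this cone contains the points in (ii).
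\end{proof}

\paragraph{The leading front.}
Take $\tilde c$ from (P2) for the $\eta_1$ of Lemma \ref{hot}, and fix
\[
\max\{\tilde c,\ c_0/(1+\alpha),\ 0.78\sqrt\beta\}<c_3<c_2<c_1<c_0 .
\]
Lemma \ref{speeds} below, which is independent of the rest, shows that this is possible.

Let $A$ be the set of space-time points that can be reached by a $c_1$-path, possibly of zero duration, from $S\times\{0\}$ or from a hot point. It is closed, and we write $A(t)$ for its section at time $t$. The other points of $\overline\Omega\times[0,\infty)$ are {\sl fresh}. A fresh point is not hot, and a $c_1$-path that ends at a fresh point is fresh throughout.

\begin{lemma}\label{deep}
For each small $\eta>0$ there is $M$ with the following property. Call $(\bx,t)$ deep if some $c_2$-path starting from it is fresh at time $t+M$. Then $P\le a+\eta$ at all deep points.
\end{lemma}

\begin{proof}
Take $\psi$ from (P2) and $\rho$ with $1/\rho<c_3-\tilde c$. Put $R=\rho+\xi_1+1$. Choose $T$ with $R+c_3T<c_2T$, and $M$ with $R+1+c_2M<c_1M$.

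Let $(\bx,t)$ be deep, and consider the truncated cone $|\by|\le R+c_3(t-s)$, $t-T\le s\le t$. By Lemma \ref{paths}, each of its points is joined by a $c_1$-path to the fresh point at time $t+M$. So the cone is fresh, and $P<b-\eta_1$ on it.

If $t\le T$, the base of the cone lies at time zero and misses $S$. Then $P=a$ on the base, except possibly within distance $1$ of its rim. If $t>T$, the points of the base are joined to $(\bx,t)$ by $c_2$-paths, so they are deep. By induction over time steps of length $T$, we have $P\le a+\eta$ there.

On the smaller cone $|\by|\le R-1+c_3(t-s)$, let $\Psi=\psi(|\by|-\rho-c_3(t-s))$. Then
\[
\cL\Psi\ge(c_3-1/\rho-o(1))\psi'-\psi''\ge g(\Psi)+\kappa ,
\]
whereas $\cL P\le g(P)+O(\eps)$ by Lemma \ref{inv}. Also $P\le\Psi$ on the base, on the side and on $\partial\Omega$. Hence $P(\bx,t)\le\psi(0)=a+\eta$.
\end{proof}

Let $\Gamma$ be the boundary of $A$ in $\mathbb R^2\times\mathbb R$.

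\begin{lemma}\label{clean}
The set $\Gamma$ is clean.
\end{lemma}

\begin{proof}
By Lemma \ref{inv} we need only an upper bound on $Z$. A point of $\Gamma$ lies at $t=0$, lies on a wall, or is a limit of fresh points. In the first case we use $|Z-Z_e|\le\eps t$.

In the second case, let $d$ be the distance to the wall and fix $\rho$. On $0\le d\le\rho$,
\[
\cL\,(2d/\rho-d^2/\rho^2)\ge2/\rho^2-o(1)\ge\eps G .
\]
So $Z-Z_e\le2d/\rho$ there. Since $\rho$ is arbitrary, $Z\le Z_e+o(1)$ at bounded distance from the walls. By (\ref{depth}), a particle on a wall had depth at most $o(1)$ any fixed time earlier. Localization from that earlier time shows that the walls are clean.

For the third case fix $\eta$, and put $W=Z+\eps P-Z_e-2\eta$. We have $F+G=\beta P(1-P)-\omega Z$, $\beta a(1-a)=\omega Z_e$ and $\beta<2\omega$. With Lemma \ref{deep}, these give
\[
\cL W+\eps\omega W\le0\ \text{ at deep points},\qquad \cL W+\eps\omega W\le\eps\ \text{ everywhere}.
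\]
Moreover $W\le1$ everywhere, and $W\le0$ initially and on the walls. Let $N$ be the supremum of $W_+$ over all fresh points.

Take a fresh point as the origin of co-moving coordinates $(\by,s)$. Put $\nu=c_3^2/32$, $\Theta=|\log\eps|/\nu$ and
\[
E=2e^{\nu s}\left[\cosh(c_3y_1/8)+\cosh(c_3y_2/8)\right]\ \ge\ e^{\nu s+c_3|\by|/16}.
\]
We work on the cylinder $|\by|\le c_3\Theta$, $s\ge-\Theta$. The drift there is $o(1)$, so $\cL E\ge\nu E/3$. By Lemma \ref{paths}, the points with $s\le-M$ and $|\by|\le c_3|s|$ are fresh and deep. They include the base. At all other points $E\ge e^{-\nu M}$, and on the side $E\ge1/\eps$. With $C=3e^{\nu M}/\nu$, the maximum principle gives
\begin{equation}\label{Wbound}
W\le Ne^{-\eps\omega(s+\Theta)}+C\eps E .
\end{equation}
We evaluate this at the origin and take the supremum over fresh points, obtaining
\[
N\le\frac{4C\eps}{1-e^{-\eps\omega\Theta}}=O(1/|\log\eps|).
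\]
Now (\ref{Wbound}) gives $Z\le Z_e+2\eta+o(1)$ near fresh points, and $\eta$ is arbitrary.
\end{proof}

\begin{lemma}\label{edge}
There is $R_2$ such that, for every $(\bx,t)\in\Gamma$, there is a nucleus at time $t$ within distance $R_2$ of $\bx$.
\end{lemma}

\begin{proof}
Fix $c\in(c_1,c_0)$ in Lemma \ref{spread}, which applies near $\Gamma$ by Lemma \ref{clean}. Some point of $\Omega_{R_1}$ is within $2R_1$ of $\bx$. So, for bounded $\tau$ and $d$, Lemmas \ref{spread}(ii) and \ref{hot} give the following.
\begin{quote}
$(*)$ Suppose there is a nucleus at time $t-\tau$ within $c_1\tau+d$ of $\bX(t-\tau)$, and $\tau\ge T(d):=\max\{T_0,(d+2R_1+1)/(c-c_1)\}$. Then there is a nucleus at time $t$ within $2R_1$ of $\bx$.
\end{quote}
Put $T_1=T(R_0+1)$, $R_2=2R_1+(c_1+c_*)T_1+R_0+2$ and $T=T(R_2+1)$. We argue by induction over time steps of length $T$. Take a $c_1$-path to $(\bx,t)$ from the seed or from a hot point, and let $\tau$ be its duration.

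Suppose $\tau\le T$, which always holds when $t\le T$. At time $t-\tau$ there is a nucleus within $c_1\tau+R_0+1$ of $\bX(t-\tau)$. If $\tau\ge T_1$ we apply $(*)$. If $\tau<T_1$, Lemma \ref{spread}(i) gives a nucleus within $R_2$ of $\bx$.

Suppose $\tau>T$. The disc $B$ of radius $c_1T+1$ about $\bX(t-T)$ meets $A(t-T)$. It is not contained in $A(t-T)$. If it were, the fluid trajectories starting close to its centre would stay in $\Omega$ by (\ref{depth}), and hence in $A$, and $(\bx,t)$ would be an interior point of $A$. So $B$ contains a point of $\Gamma$ at time $t-T$. By induction there is a nucleus within $R_2$ of that point, and $(*)$ applies with $d=R_2+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
The path $\gamma$ is a $c_1$-path, so $\gamma(t)\in A(t)$. Planar profiles (P3), moving outward in the four coordinate directions at speed $c+\sup|\bu|$, lie above $P$. So the hot points up to time $t$ form a bounded set, and $A(t)$ is bounded. A curve from $\gamma(t)$ to $\partial\Omega$ or to infinity therefore meets $\Gamma$ at time $t$, and Lemma \ref{edge} applies.
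\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Fix $c$ with $c_0<c<c_0/(1-\alpha)$. By (\ref{flow}) there is a half-plane $x\le x_0$ in which $u_x\ge c$ at all times and $P=a$ initially. There the steady profile $\psi(x-x_0+\xi_1)$ of (P3) is a supersolution, and it equals $1>P$ at $x=x_0$. So the region $x<x_0-\xi_1$ contains no hot point. No $c_1$-path can enter it, so it stays fresh. The segment from a fixed point of this region to the trapped particle stays in a bounded set, and it meets $\Gamma$ at every time. Lemma \ref{edge} concludes the proof.
\end{proof}

The next lemma concerns one fixed flow. It uses a volume growth argument known from the study of the G-equation \cite{CNS}.

\begin{lemma}\label{swim}
In the plane, let $U<c_3$. Then some $c_3$-path from the seed stays bounded for all time. Moreover, for any bounded set $\cal W$ and all large $t$, every point of ${\cal W}\times\{t\}$ is reached from the seed by a $c_3$-path.
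\end{lemma}

\begin{proof}
Choose $y_0$ so that $\sup|\bu|<c_3$ in the {\sl quiet zone} $|y|\ge y_0$, and $|\bw|\le c_3/2$ for $|x|\ge y_0$. In the quiet zone a path can rest, or advance in any direction. Let $B$ be the rectangle $|y|\le y_0$, $|x|\le y_0+4y_0\sup|\bu|/c_3$. From a point of the strip $|y|\le y_0$ outside $B$, a path heading north or south leaves the strip within time $4y_0/c_3$. In particular, paths connect the two halves of the quiet zone.

In a short time $\Delta t$, the set reachable from a given point is carried by an area-preserving map and is enlarged by a distance at least $c_3\Delta t-O(\Delta t^2)$. By the Brunn--Minkowski inequality, its area after time $t$ is at least $\pi c_3^2t^2$. So after a fixed time it is not contained in $B$. Thus the quiet zone is reached from any point in bounded time, and the path can then rest. This proves the first claim.

The same argument applies backward in time. So ${\cal W}\times\{t\}$ is reached in bounded time from a bounded part of the quiet zone that does not depend on $t$. All of that part is reached from the seed at all large times.
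\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
It suffices to find a bounded $c_1$-path from the seed. The segment from this path to a fixed wall point then always meets $\Gamma$, and Lemma \ref{edge} applies.

In the square we take a constant path. For a trapped seed we take the trapped trajectory. In the half-plane with $U=0$ we take the bounded path of Lemma \ref{swim}, and stop it if it touches the wall. At the first contact $V\le c_3+m$, so $|\bu|\le c_3+2m<c_1$ at that point at all times.
\end{proof}

\paragraph{The end of the bloom.}
For part (b) we must exclude re-excitation behind the front, for instance by spiral waves. The next lemma says that recovery cannot propagate as fast as excitation. In the language of \cite{TK}, the back of the pulse is a phase wave. The first estimate uses the weight method of Benguria and Depassier \cite{BD}.

\begin{lemma}\label{speeds}
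We have $c_0>0.79\sqrt\beta$. For every $\kappa>0$ there is a nondecreasing $C^{1,1}$ profile $\chi$, zero for $\xi\le0$, with $\chi(\xi_1)=P_M$ and
\[
\chi''-0.78\sqrt\beta\,\chi'\le F(P_M-\chi,Z_M)+\kappa .
\]
\end{lemma}

\begin{proof}
Rescaling $\xi$ and $Z$, we may take $\beta=1$. Write the slope of $\Phi$ as $q(P)$, so that $c_0=q'+g/q$. On $(a,\theta)$ we have $qq'\ge|g|$. Hence $q\ge J:=(2\int_a^P|g|)^{1/2}$, and so $q'\le c_0+J'$. Beyond $\theta$ we have $q'\le c_0$. By (\ref{gbounds}),
\[
q(0.123)\le0.085c_0+0.0161 .
\]
Let $d=0.754$ and $W=(0.877-P)^2/d^2$. Multiply $c_0=q'+g/q$ by $W$ and integrate over $(0.123,0.877)$. Using (\ref{gbounds}) again,
\begin{align*}
\frac{c_0d}3+q(0.123)&=\int\Big(q|W'|+\frac{gW}q\Big)\ge2\int\sqrt{gW|W'|}\\
&\ge2\sqrt2\,d^{3/2}\int_0^1\sqrt s\,(1-s)^2\,ds=\frac{32\sqrt2}{105}\,d^{3/2}>0.2821 .
\end{align*}
Thus $0.3364\,c_0>0.2660$, which gives $c_0>0.79$.

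At $z=Z_M$ the simple root in (\ref{factor}) is $P_0^2/P_M^2>0.2P_0$. With $s=P/P_0$ and $\chi=P_M-P$,
\[
-F(P,Z_M)\le\frac{s^2-0.2s}{1+s^2}\,\chi^2\le(0.57+0.106s)\chi^2\le2(0.78-\chi)\chi^2 .
\]
The last step uses $P_M<0.495$. The middle step is equivalent to
\[
0.106\,s(s-2.5)^2+(0.1s^2-0.3565s+0.57)\ge0,
\]
which holds for $s\ge0$ because the quadratic has negative discriminant. So $q(\chi)=\chi(0.78-\chi)$ satisfies
\[
qq'-0.78q=-2(0.78-\chi)\chi^2\le F(P_M-\chi,Z_M).
\]
Let $\chi$ be the solution of $\chi'=(q(\chi)^2+2\kappa\chi)^{1/2}$ that leaves zero at $\xi=0$. Then $\chi''=qq'+\kappa$ for $\xi>0$, and $\chi'\ge q$. The claim follows.
\end{proof}

From now on $\Omega$ is the plane and $\delta/\eps=o(1)$, as in part (b). A fluid particle that enters $A$ stays in it. Its {\sl age} is the time since entry. A $c_1$-path heading for another particle reduces its distance $d$ to it at a rate at least $c_1-\delta d$. Hence, for ages and separations of order $1/\eps$ or less,
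\begin{equation}\label{age}
|{\rm age}(\bx,t)-{\rm age}(\bx',t)|\le|\bx-\bx'|/c_2 ,
\end{equation}
where the age is counted as negative before entry.

\begin{lemma}\label{once}
There is $s_*$ such that $P\le a+\alpha$ at all points of age at least $s_*/\eps$.
\end{lemma}

\begin{proof}
{\it Step 1: upper bound on $Z$.} Take any sequence of particles $\bX$, with entry times $t_0$, and consider
\[
Z\big(\bX(t_0+s/\eps)+\by/\sqrt\eps,\ t_0+s/\eps\big),
\]
with $Z=Z_e$ at negative times. In the variables $(\by,s)$ this function solves a heat equation with bounded source and with drift at most $\delta|\by|/\eps$. So a subsequence converges locally uniformly to some $\zeta(\by,s)$. Entry points lie on $\Gamma$, so (\ref{age}) and Lemma \ref{clean} give $\zeta(\cdot,0)=Z_e$.

Let $\bar p(z)$ be the largest root of $h=z$. It decreases with $z$. Near the point corresponding to $(\by,s)$, with $s>0$, the field $Z$ converges to the constant $\zeta(\by,s)$. Localization then gives
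\begin{equation}\label{slave}
\limsup P\le\bar p(\zeta).
\end{equation}
Since $G$ increases with $P$, it follows that $\zeta_s-\nabla^2\zeta\le G(\bar p(\zeta),\zeta)$.

Let $\dot Z_+=G(p_+(Z_+),Z_+)$ with $Z_+(0)=Z_e$. This solution increases and reaches $Z_M$ at a finite time $s_M$. Where $\zeta>Z_+$, we have $G(\bar p(\zeta),\zeta)-\dot Z_+\le\zeta-Z_+$. So $\zeta\le Z_+$ for $0\le s\le s_M$. The particles were arbitrary, so this bound and the later ones hold uniformly over all particles.

{\it Step 2: no early recovery.} Fix $s_1<s_1'<s_M$. By Step 1 and Lemma \ref{inv}, there is $\kappa>0$ such that $\cL P\ge F(P,Z_M)+\kappa$ at all ages in $[0,s_1'/\eps]$. Take $\chi$ from Lemma \ref{speeds}. Choose $\rho$ with $1/\rho<c_3-0.78\sqrt\beta$, and $T$ with $(\rho+\xi_1+c_3T)/c_2\le T-1$.

By Lemmas \ref{edge} and \ref{spread}, there is $T_2$ such that all points with age in $[T_2,T_2+2T]$ are hot. We claim that $P\ge P_M$ at all ages in $[T_2,s_1/\eps]$, and argue by induction on the age in unit steps.

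Let $(\bx,t)$ have age $\tau\ge T_2+2T$. Consider the cone $|\by|\le\rho+\xi_1+c_3(t-t')$, $t-T\le t'\le t$, in the unscaled co-moving frame. By (\ref{age}), the ages on it lie in $[\tau-2T,\tau+T]$, and those on its base are at most $\tau-1$. The function $\Psi=P_M-\chi(|\by|-\rho-c_3(t-t'))$ satisfies
\[
\cL\Psi\le\chi''-(c_3-1/\rho-o(1))\chi'\le F(\Psi,Z_M)+\kappa .
\]
It vanishes on the side and lies below $P$ on the base. So $P(\bx,t)\ge P_M$, which proves the claim.

Since $\theta(z)<P_M$, localization and (\ref{slave}) now give $P\to p_+(\zeta)$ for $0<s<s_M$. Hence $\zeta=Z_+$ on $[0,s_M]$. Afterwards $G\ge-\omega Z$ gives
\begin{equation}\label{late}
\zeta\ge Z_Me^{-\omega(s-s_M)}\qquad(s\ge s_M).
\end{equation}

{\it Step 3: recovery starts nearby.} We claim that there are points $(\bx',t')$ with $P\le1/4$, $|\bx'-\bX(t')|\le\eps^{-3/4}$ and $\eps(t'-t_0)\to s_M$. If not, then along a subsequence $P>1/4$ within that distance of $\bX$ throughout some interval $s_M\le s\le s_M+\sigma$. There $G$ is bounded below by a positive constant, so $\zeta>Z_M$ for $s_M<s\le s_M+\sigma$. But then $\bar p(\zeta)<a$, which contradicts (\ref{slave}).

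By (\ref{age}) and Step 2, $Z\to Z_M$ near $(\bx',t')$. So a subsequence of $P_M-P$ converges there to a bounded solution $W$, defined for all times, of
\[
W_t=\nabla^2W+j(W),\qquad j(W)=-F(P_M-W,Z_M).
\]
We have $W\ge0$ by localization, and $W(0,0)>0$. The function $j$ vanishes at $0$ and at $W_1=P_M-P_0^2/P_M^2$, is positive between them, and has $j''(0)>0$.

We use the hair-trigger theorem of Aronson and Weinberger \cite[Theorem 3.1]{AW}. It states that in dimension $n$, if $j>0$ on $(0,W_1)$ and $\liminf_{W\downarrow0}j(W)/W^{1+2/n}>0$, then every nontrivial nonnegative solution has $\liminf_{t\to\infty}W\ge W_1$, locally uniformly. Here $n=2$, so it applies. Thus, a fixed time after $t'$, $P$ lies below any prescribed level greater than $P_0^2/P_M^2$, on a disc of any prescribed radius.

{\it Step 4: recovery reaches the particle.} Fix $z\in(Z_e,Z_M)$ so close to $Z_M$ that $\int_{p_-}^{p_+}F(\cdot,z)<0$. Fix $s_*>s_M$ with $Z_Me^{-\omega(s_*-s_M)}>z$. The front speed of $F(\cdot,z)$ is negative. So the construction (P3), applied to $F(\cdot,z)$, gives $c>0$ and a profile $\psi$ rising from $p_-(z)+\eta<a$ to $1$, with $\psi''+2c\psi'+F(\psi,z)\le0$.

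Take $\rho>1/c$. As in (\ref{bump}), $\psi(|\bx-\gamma(t)|-\rho)$ is a supersolution along any $c$-path $\gamma$, as long as $Z\ge z$. Since $p_-(z)>P_0^2/P_M^2$, Step 3 lets us place it above $P$. We move it to $\bX$, which takes time $O(\eps^{-3/4})$, and then follow $\bX$ until age $s_*/\eps$. By (\ref{age}) and (\ref{late}), $Z\ge z$ all the way. So $P\le a$ at every point of age $s_*/\eps$.

{\it Step 5: no re-excitation.} Let $0<\eta<\min(\alpha,\theta-a)$. By Lemma \ref{inv}, $F(a+\eta,Z)<0$ everywhere. The region of age greater than $s_*/\eps$ is open, is bounded over bounded times, and does not meet $t=0$. On its boundary the age is $s_*/\eps$, so $P\le a$ there. The maximum principle gives $P\le a+\eta$ in the whole region.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Here $U\le c_0/(1+\alpha)<c_3$. By Lemma \ref{swim}, every bounded set lies in $A(t)$ for all large $t$. Since $\bu$ is bounded, the age then tends to infinity uniformly on bounded sets. Lemma \ref{once} concludes the proof.
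\end{proof}

\section{Discussion}

The mechanism behind the permanent bloom is simple. Trapped water has already been reached by the excitation, and incoming water has not. A boundary between the two must remain in the system, and by Lemma \ref{edge} that boundary is always blooming. One trapped trajectory is enough, in agreement with the laminar wakes of \cite{Jaccod}. Theorem \ref{ring} also offers an explanation of the outer filaments seen in \cite{HL}: a ring of excitation must enclose the seeded water, whether or not it follows the saddle.

In the regime (\ref{regime}), collisions between filaments cannot end the bloom. It survives even when ${\rm Da}\gg1/\eps$, where the zooplankton has ample time to respond before being stirred away. In the plane it ends when the ring can advance against the ambient current. The threshold $v_f=U$ is the one expected from front pinning \cite{Schwartz,Mahoney}. Here it is derived from the two-species equations, and (\ref{window}) shows that it does not depend on the scattering region. For the jet of \cite{HL}, which has $U=0$, the bloom in the plane is transient once ${\rm Da}\ge K/\eps$.

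A wall held at equilibrium changes this conclusion. It keeps the nearby zooplankton low, so the ring stays attached to it and cannot leave. For small $\eps$, the jet and the square of \cite{HL} therefore sustain the bloom for all large $r$. The behaviour at slow stirring thus depends on the boundary conditions as well as on the flow, which matters for simulations.

Several questions remain. We have not computed $K$, so we do not claim that the values $\eps=0.01$ and $r=10$ simulated in \cite{HL} satisfy (\ref{regime}). Our seed has a steep edge, unlike the wide Gaussian used there. In the square we need $\sqrt{Dr}\ge K\sup|\bv|$, because our estimates allow strong inflow through a wall but not strong outflow. In the plane, the range ${\rm Da}<K/\eps$ with $v_f>U$ is undecided. Finally, the first transition, at fast stirring, is only bounded here by ${\rm Da}=K|\log\eps|$, and we do not know whether the logarithm can be removed.

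\end{document}
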